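\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ub}{\overline{u}}
\newcommand{\Db}{\overline{D}}

\begin{document}

\title[A short proof of epochs of regularity]{A short proof of epochs of regularity for wild solutions of the hypodissipative Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

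\begin{abstract}
Bulut, Huynh and Palasek proved that two smooth solutions of the hypodissipative Navier-Stokes equations on $\T$, $d\geq3$, with the same mean can be joined by a H\"older-continuous weak solution which is smooth outside a set of times of small Hausdorff dimension. We give a short, self-contained proof with the same exponents. The induction runs on pairs of exact solutions which are close in $W^{-1,p}$, and all of the gluing estimates are replaced by one inequality in $L^p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq3$ and $\T=\mathbb{R}^d/\mathbb{Z}^d$. This paper concerns the hypodissipative Navier-Stokes system
\begin{equation}\label{eq:NS}
\begin{cases}
\partial_t v+(-\Delta)^\gamma v+\Div(v\otimes v)+\nabla P=0,\\
\Div v=0
\end{cases}
\end{equation}
for a velocity $v$ and a pressure $P$ on $[0,T]\times\T$. Weak solutions are understood in the sense of distributions.

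De Lellis and Sz\'ekelyhidi \cite{DS} used convex integration to build continuous Euler flows which do not conserve energy. Isett \cite{Isett} reached every H\"older exponent below Onsager's threshold $\frac13$ by combining the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DaS} with a gluing of exact solutions. His argument was simplified in \cite{BDSV}, and these methods were carried over to \eqref{eq:NS} in \cite{CDD,DR}.

Buckmaster, Colombo and Vicol \cite{BCV} observed that gluing can be used to keep a wild solution smooth for most times; see also Cheskidov and Luo \cite{CL}. De Rosa and Haffter \cite{DH} achieved this for H\"older-continuous Euler flows on $\mathbb{T}^3$. Bulut, Huynh and Palasek then proved the following result \cite[Theorem 1]{BHP}.

\begin{thm}\label{thm:main}
Let $d\geq3$ and $\varepsilon>0$, and let $\beta,\gamma>0$ satisfy $\beta<\frac13$ and $\beta+2\gamma<1$. Suppose that $V_1,V_2$ are smooth solutions of \eqref{eq:NS} on $[0,T]\times\T$ with the same spatial mean. Then there are a weak solution $v$ of \eqref{eq:NS} and a compact set $\B\subset(0,T)$ such that
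\begin{itemize}
\item $v=V_1$ near $t=0$ and $v=V_2$ near $t=T$;
\item $v\in C^0_tC^\alpha_x$ for all $\alpha<\beta$, and $v\in L^1_tC_x^{\beta_1}$ for all $\beta_1\leq\frac{1-\beta}{2}-\varepsilon$;
\item $v$ is smooth on $\B^c\times\T$, and $\dim_{\mathrm{Hausdorff}}(\B)\leq\frac{1+\beta}{2(1-\beta)}+\varepsilon$.
\end{itemize}
There are infinitely many such $v$. In particular, the solution with initial datum $V_1(0)$ is not unique in this class.
\end{thm}

Our purpose is to give a simpler proof. The only earlier proof that we know is the one in \cite{BHP}. Like the closely related argument of \cite{DH}, it iterates on a velocity and a Reynolds stress. At every stage these are mollified, glued and perturbed, and the construction is followed in H\"older norms of all orders, together with material derivatives.

We iterate on a different object, which we call a \emph{junction}: two exact solutions on a short time interval, close to each other in $W^{-1,p}$. A Mikado flow carries the first solution to the second with a small error. Restarting the equation along this path replaces the junction by a chain of much shorter ones. This removes most of the estimates, for three reasons.
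\begin{enumerate}
\item No stress is passed to the next stage. The perturbed field only supplies initial data, so mollification and its commutator estimate give way to a Fourier truncation with negligible error. Old and new solutions are treated alike, and the boundary of the good set needs no separate analysis.
\item Errors are measured in $W^{-1,p}$ alone, and higher derivatives are recovered by interpolation. Lemma \ref{lem:stab} therefore replaces the H\"older estimates for velocity differences, vector potentials and the glued stress, as well as the commutator estimate for singular integrals. We never estimate a spatial derivative of the material derivative of a stress or an amplitude.
\item The error need not be written as the divergence of a symmetric tensor. The transport, Nash and dissipative errors are then the divergence of an explicit matrix, and just one oscillatory term requires integration by parts.
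\end{enumerate}
From outside we use only the $L^p$ boundedness of Riesz transforms, the inequalities of Sobolev, Bernstein and Gagliardo-Nirenberg, and classical local existence of smooth solutions.

The underlying mechanisms are not new. Restarting exact solutions and comparing them in a norm of order $-1$ is Isett's idea \cite{Isett}. Lemma \ref{lem:stab} is a version of the potential estimates in \cite{BDSV,BHP}, and $L^p$ estimates of this type occur in \cite{BCV,CL}. The perturbation is the transported Mikado flow of \cite{DaS,BDSV}, written with an antisymmetric potential as in \cite{Tao,BHP}. The preservation of good intervals and the initial gluing come from \cite{BCV}, the time scales and the rescaling are those of \cite{DH,BHP}, and smoothing followed by interpolation is the usual Nash-Moser device. Our contribution is the induction on junctions and the resulting reduction to estimates in a single norm.

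\subsection*{Further comments and open questions}
The proof also applies with the dissipation removed, so it covers the Euler equations. The assumption $d\geq3$ is used only to make the Mikado pipes disjoint; for Onsager's conjecture in the plane, see \cite{GR}. For non-conservative $C^\beta$ Euler flows, the singular times have dimension at least $\frac{2\beta}{1-\beta}$, and this is conjectured to be sharp \cite{DH}. We do not narrow that gap.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} states the iterative proposition and deduces Theorem \ref{thm:main}. Section \ref{sec:iter} reduces the proposition to two lemmas on exact solutions, proved in Section \ref{sec:glue}, and a perturbation result, proved in Section \ref{sec:pert}. The appendix contains two matrix identities and the construction of the pipes.

\section{Preliminaries and the iteration scheme}\label{sec:prelim}

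We write $(\nabla u)_{ij}=\partial_ju_i$ and $(\Div Z)_i=\partial_jZ_{ij}$, summing over repeated coordinate indices. The operator $\Delta^{-1}$ annihilates constants, $\QQ=\nabla\Delta^{-1}\Div$, and $\PP=\Id-\QQ$ is the Leray projection. If $y$ is divergence-free with zero mean, then
\begin{equation}\label{eq:pot}
y=\Div G=\Div(G\pm G^T),\qquad\text{where }G=\nabla\Delta^{-1}y.
\end{equation}
A \emph{velocity field} is a smooth divergence-free vector field whose spatial mean is constant in time. With $\Lambda=(-\Delta)^\gamma$ and a viscosity $\nu\in[0,1]$, set
\[
\E(u)=\partial_tu+\nu\Lambda u+\PP\Div(u\otimes u).
\]
A \emph{solution} is a velocity field with $\E(u)=0$.

Norms are taken in space, and bounds hold uniformly on the time interval under discussion. Implicit constants never depend on $\nu$, on the parameters $q$ and $\lambda_0$ below, or on the junction considered. We write
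\[
f=O_\lambda(M)\qquad\text{if}\qquad\|\nabla^Nf\|_\infty\lesssim_NM\lambda^N\quad\text{for all }N\geq0.
\]
Such bounds multiply under products, and each derivative costs a factor $\lambda$.

An exponent $p\in(d,\infty)$ will be fixed shortly. We measure errors by
\[
\|f\|_*=\|\nabla\Delta^{-1}f\|_p.
\]
Since $\nabla^2\Delta^{-1}$ is bounded on $L^p$,
\begin{equation}\label{eq:CZ}
\|\Div Z\|_*\lesssim\|Z\|_p,\qquad\|\PP f\|_*+\|\QQ f\|_*\lesssim\|f\|_*\lesssim\|f\|_p.
\end{equation}
The Sobolev embedding on balls of radius $\kappa^{-1}\leq1$ gives, for integers $L>N\geq0$,
\begin{equation}\label{eq:sob}
\|\nabla^Nf\|_\infty\lesssim_L\kappa^{N+d/p}\big(\|f\|_p+\kappa^{-L}\|\nabla^Lf\|_p\big).
\end{equation}
As $\gamma<\frac12$, we have the absolutely convergent formula
\[
\Lambda f(x)=c_{d,\gamma}\int_{\mathbb{R}^d}\frac{f(x)-f(x+z)}{|z|^{d+2\gamma}}\,dz,\qquad c_{d,\gamma}>0.
\]
Splitting the integral at $|z|=\lambda^{-1}$ shows that
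\begin{equation}\label{eq:Lambda}
f=O_\lambda(M)\quad\Longrightarrow\quad\|\Lambda f\|_\infty\lesssim\lambda^{2\gamma}M.
\end{equation}
Symmetrizing in $x$ and $x+z$ shows that $\int|f|^{p-2}f\cdot\Lambda f\geq0$, because $f\mapsto|f|^{p-2}f$ is a monotone map (cf.\ \cite{CC}). Hence, for any velocity field $u$, any smooth tensor field $f$ and $t\geq t_0$,
\begin{equation}\label{eq:transport}
\|f(t)\|_p\leq\|f(t_0)\|_p+\int_{t_0}^t\|(\partial_t+u\cdot\nabla+\nu\Lambda)f\|_p\,dt'.
\end{equation}

\subsection{Formulation of the iterative argument}

Choose $\sigma$, and then $b>1$ close to $1$, so that
\begin{equation}\label{eq:sigma}
\frac{1-3\beta}{3}<\sigma<\frac{1-3\beta}{2},\qquad 2\gamma b<1-\beta,\qquad\sigma(b+1)<1-\beta-2\beta b.
\end{equation}
Put $s=1-\beta+\sigma(b-1)$. The last inequality in \eqref{eq:sigma} is equivalent to $s(b+1)<2b(1-\beta b)$. We can therefore fix $\eta>0$ with
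\begin{equation}\label{eq:eta}
s(b+1)+4\eta b<2b(1-\beta b),\qquad b(1-\beta-2\eta)>1-\beta,
\end{equation}
and we set $p=2d/\eta$. For a large number $\lambda_0$ and $q\geq0$, define
\[
\lambda_q=\lambda_0^{b^q},\qquad\delta_q=\lambda_q^{-2\beta},\qquad\tau_q=\lambda_q^{\beta-1},\qquad\theta_q=\lambda_q^{-s},\qquad m_q=\theta_q\delta_{q+1}.
\]
At stage $q$, the solutions have frequency $\lambda_q$ and lifespan $\tau_q$, while a junction has length $\theta_q$ and mismatch $m_q$. Since $\lambda_q\delta_{q+1}^{1/2}\leq\tau_q^{-1}\leq\theta_q^{-1}$, we have
\begin{equation}\label{eq:basic}
\theta_q\lambda_q\delta_{q+1}^{1/2}\leq1,\qquad m_q\lambda_q\leq\delta_{q+1}^{1/2}.
\end{equation}
Finally, fix numbers $C_N\geq c_N$ for $N\geq0$, where $c_N=c_N(d,\eta)$ are the constants of Lemma \ref{lem:local} below. Implicit constants may depend on this sequence, which is chosen before $\lambda_0$.

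\begin{defn}
A solution $u$ is \emph{$q$-regular} if $\|\nabla^{N+1}u\|_\infty\leq C_N\tau_q^{-1}\lambda_q^N$ for all $N\geq0$. A \emph{$q$-junction} $(I,u^-,u^+)$ consists of a closed interval $I$ of length $\theta_q$ and two $q$-regular solutions on $I$, with the same mean, such that
\[
\|u^+-u^-\|_*\leq m_q\lambda_q^{-2\eta}\quad\text{on }I.
\]
\end{defn}

Note that a $q$-regular solution is also $(q+1)$-regular. The next lemma upgrades the one smallness condition in the definition to all orders.

\begin{lem}\label{lem:interp}
Let $y$ have zero mean, and suppose that $\nabla y=O_{\lambda_q}(\tau_q^{-1})$ and $\|y\|_*\leq m_q\lambda_q^{-2\eta}$. Then $G=\nabla\Delta^{-1}y$ satisfies $G=O_{\lambda_q}(m_q\lambda_q^{-\eta})$. In particular, $\|y\|_\infty\lesssim m_q\lambda_q$.
\end{lem}

\begin{proof}
For $L\geq2$ we have $\|\nabla^LG\|_p\lesssim\|\nabla^{L-1}y\|_p\lesssim_L\lambda_q^L$. Given $N$, use \eqref{eq:sob} with $\kappa=\lambda_q^{1+\rho}$ and $\rho=\eta/(2N+2)$. As $d/p=\eta/2$, this gives
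\[
\|\nabla^NG\|_\infty\lesssim_L\lambda_q^{N+\eta}\big(m_q\lambda_q^{-2\eta}+\lambda_q^{-\rho L}\big).
\]
Since $m_q$ is a fixed power of $\lambda_q$, it suffices to take $L$ large, independently of $q$ and $\lambda_0$.
\end{proof}

Fix $g\in C_c^\infty((0,\frac12))$ with $\int g^2=1$. The \emph{splice} of a $q$-junction on $I=[t_0,t_0+\theta_q]$ is the velocity field
\[
\ub=(1-\chi)u^-+\chi u^+,\qquad\chi(t)=\int_0^{(t-t_0)/\theta_q}g^2.
\]
It equals $u^-$ near $t_0$, and $u^+$ on the right half of $I$. Put $y=u^+-u^-$, $G=\nabla\Delta^{-1}y$ and $A=G+G^T$. Expanding $\ub\otimes\ub$ and using \eqref{eq:pot} and Lemma \ref{lem:interp}, we find
\begin{equation}\label{eq:splice}
\E(\ub)=\PP\Div\big(\chi'A-\chi(1-\chi)\,y\otimes y\big),\qquad A=O_{\lambda_q}(m_q\lambda_q^{-\eta}),\qquad\|y\|_\infty\lesssim m_q\lambda_q.
\end{equation}

\begin{prop}[Splitting a junction]\label{prop:iter}
The following holds if $\lambda_0$ is large enough, independently of $q$ and $\nu$. Let $\ub$ be the splice of a $q$-junction on $I$. Then there are a velocity field $v$ on $I$ and at most $\theta_q/\tau_{q+1}$ disjoint closed subintervals of $I$ such that
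\begin{enumerate}
\item[(i)] $v$ is the splice of a $(q+1)$-junction on each subinterval, and a solution on the rest of $I$;
\item[(ii)] $v=\ub$ near the endpoints of $I$;
\item[(iii)] $\|v-\ub\|_\infty+\lambda_{q+1}^{-1}\|\nabla(v-\ub)\|_\infty\lesssim\lambda_{q+1}^{-\beta}$.
\end{enumerate}
\end{prop}

We prove this in Section \ref{sec:iter}. First we show that it implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\sigma$ so close to $\frac{1-3\beta}{2}$ that
\begin{equation}\label{eq:close}
\beta+\sigma>\frac{1-\beta}{2}-\varepsilon,\qquad\frac{1-\beta-\sigma}{1-\beta}<\frac{1+\beta}{2(1-\beta)}+\varepsilon.
\end{equation}
Let $C_N$ be the largest of $c_N$, $\sup_t\|\nabla^{N+1}V_1\|_\infty$ and $\sup_t\|\nabla^{N+1}V_2\|_\infty$, and fix $\lambda_0$ as in Proposition \ref{prop:iter}. For $0<\zeta\leq1$, the fields $\zeta V_i(\zeta t,x)$ are $0$-regular solutions on $[0,T/\zeta]$ with $\nu=\zeta$. If $\zeta$ is small, they form a $0$-junction on some interval $\B_0\subset(0,T/\zeta)$. Undoing the rescaling preserves all conclusions of the theorem, so we work with the rescaled fields.

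Let $v_0$ be the splice on $\B_0$, continued by the first solution to the left and by the second to the right. Apply Proposition \ref{prop:iter} repeatedly to every junction. This produces velocity fields $v_q$ and compact sets $\B_0\supset\B_1\supset\cdots$, where $\B_q$ is a union of $n_q$ disjoint intervals on each of which $v_q$ is the splice of a $q$-junction. Outside $\B_q$, the field $v_q$ is a solution and $v_{q+1}=v_q$. We have
\[
n_q\leq\prod_{i<q}\frac{\theta_i}{\tau_{i+1}}=\prod_{i<q}\Big(\frac{\lambda_{i+1}}{\lambda_i}\Big)^{1-\beta-\sigma}\leq\lambda_q^{1-\beta-\sigma},\qquad|\B_q|=n_q\theta_q\leq\lambda_{q+1}^{-\sigma}.
\]
By (iii) and interpolation,
\[
\|v_{q+1}(t)-v_q(t)\|_{C^\alpha}\lesssim\lambda_{q+1}^{\alpha-\beta}\,\mathbf{1}_{\B_q}(t),\qquad0\leq\alpha<1.
\]
Thus $v_q$ converges to a limit $v$, in $C^0_tC^\alpha_x$ for $\alpha<\beta$ and in $L^1_tC^\alpha_x$ for $\alpha<\beta+\sigma$. By \eqref{eq:splice} and \eqref{eq:basic}, $\E(v_q)=\PP\Div R_q$ with $\|R_q\|_\infty\lesssim\delta_{q+1}\to0$. Hence $v$ is a weak solution.

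Since $v=v_q$ outside $\B_q$, the solution has the required values near both ends of the time interval, and it is smooth outside $\B=\bigcap_q\B_q$. This set is covered by $n_q$ intervals of length $\lambda_q^{-s}$ for every $q$, so
\[
\dim_{\mathrm{Hausdorff}}(\B)\leq\frac{1-\beta-\sigma}{s}\leq\frac{1-\beta-\sigma}{1-\beta}.
\]
The stated exponents now follow from \eqref{eq:close}.

For nonuniqueness, let $\bar V\in\mathbb{R}^d$ be the mean of $V_1$. For each $z\in\mathbb{R}$, the shear flow
\[
W_z=\bar V+ze^{-(2\pi)^{2\gamma}t}\sin\big(2\pi(x_1-\bar V\cdot e_1\,t)\big)e_2
\]
solves \eqref{eq:NS}. Join $V_1$ to $W_z$ on $[0,T/2]$, and $W_z$ to $V_2$ on $[T/2,T]$. The resulting solutions have all the required properties, and they are distinct at time $T/2$.
\end{proof}

\section{Proof of Proposition \ref{prop:iter}}\label{sec:iter}

Translate time so that $I=[0,\theta_q]$. The frequency of the perturbation and the size of the error that it leaves will be
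\[
\mu=\big\lceil\lambda_{q+1}^{1-2\eta}\big\rceil,\qquad r=\frac{\delta_{q+1}^{1/2}}{\theta_q\mu}.
\]
Write $X\ll Y$ if $X\lesssim\lambda_q^{-c}Y$ for some fixed $c>0$. Such an inequality absorbs any given constant once $\lambda_0$ is large; we use this only finitely many times. For large $\lambda_0$,
\begin{gather}
\theta_{q+1}\ll\tau_{q+1}\ll\theta_q\ll\tau_q,\label{eq:P1}\\
\lambda_q\ll\mu\ll\lambda_{q+1},\qquad\tau_q^{-1}\ll\delta_{q+1}^{1/2}\mu\ll\lambda_{q+1}^{-\eta}\tau_{q+1}^{-1},\label{eq:P2}\\
\mu^{2\gamma}\leq\theta_q^{-1},\qquad(m_q\lambda_q)^2\leq r,\label{eq:P3}\\
\lambda_{q+1}^{-2}\leq\tau_{q+1}r\ll m_{q+1}\lambda_{q+1}^{-2\eta}.\label{eq:P4}
\end{gather}
Each is a comparison of powers of $\lambda_q$. The chain \eqref{eq:P1} says that $1-\beta<s<b(1-\beta)$, and \eqref{eq:P2} follows from the second inequality in \eqref{eq:eta}. As $\mu\leq\lambda_{q+1}$, the bounds in \eqref{eq:P3} follow from $2\gamma b<s$ and from $3s\geq2+b-3\beta b$; the latter is the lower bound on $\sigma$. Finally, $\tau_{q+1}r=(\theta_q\mu\lambda_{q+1})^{-1}$, so \eqref{eq:P4} follows from the first inequality in \eqref{eq:eta}.

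\subsection{The perturbation step}

We first reduce the error of the splice from $\delta_{q+1}$ to $r$.

\begin{prop}[Convex integration]\label{prop:pert}
Let $\ub$ be the splice of a $q$-junction on $[0,\theta_q]$, with $\lambda_0$ large. There is a velocity field $w$ with zero mean, vanishing at $t=0$ and for $t\geq\theta_q/2$, such that
\[
w=O_\mu(\delta_{q+1}^{1/2}),\qquad\|\E(\ub+w)\|_*\lesssim r.
\]
\end{prop}

\subsection{The gluing step}

We then follow $\ub+w$ by a chain of exact solutions. This requires two lemmas.

\begin{lem}[Local existence]\label{lem:local}
There are constants $c_N=c_N(d,\eta)$ such that the following holds for large $\lambda_0$ and all $q$. Let $u^0$ be divergence-free, with Fourier support in $\{|\xi|\leq\lambda_q\}$ and $\|\nabla u^0\|_\infty\leq\lambda_q^{-\eta}\tau_q^{-1}$. Then there is a solution $u$ on $[0,2\tau_q]$ with $u(0)=u^0$ and
\[
\|\nabla^{N+1}u\|_\infty\leq c_N\tau_q^{-1}\lambda_q^N\qquad\text{for all }N\geq0.
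\]
\end{lem}

\begin{lem}[Stability]\label{lem:stab}
Let $u$ be a solution, let $U$ be a velocity field with the same mean, and put $G=\nabla\Delta^{-1}(U-u)$. Then at each time
\[
\|(\partial_t+u\cdot\nabla+\nu\Lambda)G\|_p\lesssim\big(\|\nabla u\|_\infty+\|\nabla U\|_\infty\big)\|G\|_p+\|\E(U)\|_*.
\]
\end{lem}

\subsection{Proof of the main iterative proposition}

Let $U=\ub+w$, with $w$ from Proposition \ref{prop:pert}. Then $U(0)=u^-(0)$, and $U=u^+$ for $t\geq\theta_q/2$. By \eqref{eq:P2},
\begin{equation}\label{eq:U}
\nabla U=O_\mu(\delta_{q+1}^{1/2}\mu),\qquad\text{and hence}\qquad\nabla U=O_{\lambda_{q+1}}(\tau_{q+1}^{-1}).
\end{equation}
Let $\Pi$ be the projection onto the Fourier modes $|\xi|\leq\lambda_{q+1}$. By \eqref{eq:U}, $|\widehat U(\xi)|\lesssim_N(\mu/|\xi|)^N$ for all $N\geq1$. Taking $N$ large and using $\mu\ll\lambda_{q+1}$, we obtain
\begin{equation}\label{eq:trunc}
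\|U-\Pi U\|_{C^1}\lesssim\lambda_{q+1}^{d+1}(\mu/\lambda_{q+1})^N\lesssim\lambda_{q+1}^{-2}.
\end{equation}
In particular, $\|\nabla\Pi U\|_\infty\lesssim\delta_{q+1}^{1/2}\mu\ll\lambda_{q+1}^{-\eta}\tau_{q+1}^{-1}$.

Set $t_j=j\tau_{q+1}$ and $n=\lfloor\theta_q/\tau_{q+1}\rfloor-2$. Then $t_{n+2}\leq\theta_q$, and $t_n\geq\theta_q/2$ by \eqref{eq:P1}. Let $u_0=u^-$ and $u_n=u^+$. For $0<j<n$, let $u_j$ be the solution on $[t_j,t_{j+2}]$ with $u_j(t_j)=\Pi U(t_j)$, given by Lemma \ref{lem:local} at level $q+1$. All the $u_j$ are $(q+1)$-regular and have the same mean as $U$.

The difference $u_j(t_j)-U(t_j)$ vanishes for $j=0$ and $j=n$. For the other $j$, its $\|\cdot\|_*$ norm is $\lesssim\tau_{q+1}r$ by \eqref{eq:trunc} and \eqref{eq:P4}. Both $\nabla u_j$ and $\nabla U$ are bounded by a constant times $\tau_{q+1}^{-1}$. Lemma \ref{lem:stab}, \eqref{eq:transport} and Gronwall's inequality therefore give $\|u_j-U\|_*\lesssim\tau_{q+1}r$ on $[t_j,t_{j+2}]$. By \eqref{eq:P4}, for large $\lambda_0$,
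\begin{equation}\label{eq:shadow}
\|u_j-U\|_*\leq\tfrac12m_{q+1}\lambda_{q+1}^{-2\eta}\quad\text{on }[t_j,t_{j+2}],\qquad0\leq j\leq n.
\end{equation}

For $1\leq j\leq n$, let $I_j=[t_j,t_j+\theta_{q+1}]$. These intervals are disjoint, since $\theta_{q+1}<\tau_{q+1}$. By \eqref{eq:shadow} and the triangle inequality, each $(I_j,u_{j-1},u_j)$ is a $(q+1)$-junction. Define $v$ to be its splice on $I_j$, to be $u_j$ between $I_j$ and $I_{j+1}$, and to be $u^-$ before $I_1$ and $u^+$ after $I_n$. Then $v$ is smooth and satisfies (i) and (ii).

For (iii), apply Lemma \ref{lem:interp} at level $q+1$ to $u_j-U$. With \eqref{eq:basic}, this gives
\[
\|u_j-U\|_\infty\lesssim m_{q+1}\lambda_{q+1}\leq\delta_{q+2}^{1/2}\quad\text{on }[t_j,t_{j+2}].
\]
Up to time $t_{n+1}$, the field $v$ is a convex combination of those $u_j$ to which this bound applies, and afterwards $v=U$. Hence
\[
\|v-\ub\|_\infty\leq\|v-U\|_\infty+\|w\|_\infty\lesssim\delta_{q+1}^{1/2}=\lambda_{q+1}^{-\beta}.
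\]
Finally, $v$ and $\ub$ are convex combinations of $(q+1)$-regular solutions, so their gradients are at most $C_0\lambda_{q+1}^{1-\beta}$. \qed

\section{Gluing estimates}\label{sec:glue}

In this section we prove Lemmas \ref{lem:local} and \ref{lem:stab}. Write $D=\partial_t+u\cdot\nabla$.

\begin{proof}[Proof of Lemma \ref{lem:local}]
By the classical energy method, a smooth divergence-free datum has a unique smooth solution, which continues as long as its Sobolev norms stay bounded. See \cite[Chapter 17]{Taylor} or \cite[Chapter 3]{MB}; the nonnegative Fourier multiplier $\nu\Lambda$ drops out of the energy estimates. We need only an a priori bound.

Suppose that $\|\nabla u\|_\infty\leq\tau_q^{-1}$ on some interval $[0,t_*]\subset[0,2\tau_q]$. The equation reads
\[
(D+\nu\Lambda)u=\nabla\Delta^{-1}\tr\big((\nabla u)^2\big).
\]
Hence $(D+\nu\Lambda)\nabla^{N+1}u$ is a sum of products of $\nabla^i\nabla u$ and $\nabla^{N-i}\nabla u$ with $0\leq i\leq N$, some of them acted on by $\nabla^2\Delta^{-1}$. The Gagliardo-Nirenberg product inequality \cite[Chapter 13, \S3]{Taylor} states that
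\[
\big\||\nabla^if|\,|\nabla^{N-i}f|\big\|_p\lesssim_N\|f\|_\infty\|\nabla^Nf\|_p.
\]
With $f=\nabla u$, it gives $\|(D+\nu\Lambda)\nabla^{N+1}u\|_p\lesssim_N\tau_q^{-1}\|\nabla^{N+1}u\|_p$. By \eqref{eq:transport} and the inequalities of Gronwall and Bernstein,
\[
\|\nabla^{N+1}u\|_p\lesssim_N\|\nabla^{N+1}u^0\|_p\lesssim_N\tau_q^{-1}\lambda_q^{N-\eta}\quad\text{on }[0,t_*].
\]
Now \eqref{eq:sob}, applied to $\nabla^{N+1}u$ with $\kappa=\lambda_q$, yields
\[
\|\nabla^{N+1}u\|_\infty\leq c_N\tau_q^{-1}\lambda_q^{N-\eta/2},
\]
where $c_N$ depends only on $N$, $d$ and $\eta$. If $c_0\lambda_0^{-\eta/2}\leq\frac12$, this improves the assumed bound on $\nabla u$. By continuity, the solution exists and obeys these estimates on all of $[0,2\tau_q]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Let $y=U-u$. The matrix $DG+G\nabla u=\nabla(D\Delta^{-1}y)$ is a gradient, so it is fixed by $\nabla\Delta^{-1}\Div$. By \eqref{eq:idA}, $\Div DG=Dy+\Div(G\nabla u^T)$. Therefore
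\[
(D+\nu\Lambda)G=\nabla\Delta^{-1}\Big[(D+\nu\Lambda)y+\Div\big(G\nabla u+G\nabla u^T\big)\Big]-G\nabla u.
\]
In view of \eqref{eq:CZ}, it remains to bound $\|(D+\nu\Lambda)y\|_*$.

Since $u$ and $y$ are divergence-free, $\Div(u\cdot\nabla y)=\Div(y\cdot\nabla u)$. Subtracting the equations for $U$ and $u$ thus gives
\[
(D+\nu\Lambda)y=\E(U)-\PP(y\cdot\nabla U)+\QQ(y\cdot\nabla u).
\]
By \eqref{eq:pot}, $y=\Div Z$ for the antisymmetric matrix $Z=G-G^T$. Then \eqref{eq:idB} shows that $y\cdot\nabla U=\Div(\nabla U\,Z)$ and $y\cdot\nabla u=\Div(\nabla u\,Z)$. Another application of \eqref{eq:CZ} completes the proof.
\end{proof}

\section{Perturbation estimates}\label{sec:pert}

It remains to prove Proposition \ref{prop:pert}. We abbreviate
\[
\lambda=\lambda_q,\qquad\tau=\tau_q,\qquad\theta=\theta_q,\qquad m=m_q,\qquad\delta=\delta_{q+1}=m/\theta,\qquad\Db=\partial_t+\ub\cdot\nabla,
\]
and keep the notation $y,G,A,\chi$ of \eqref{eq:splice}. Note that $\nabla\ub=O_\lambda(\tau^{-1})$ and $\chi'=\theta^{-1}g(t/\theta)^2$.

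Lemma \ref{lem:stab}, applied to $u^-$ and $u^+$, gives $\|(\partial_t+u^-\cdot\nabla+\nu\Lambda)G\|_p\lesssim m/\tau$. Since $\ub=u^-+\chi y$, it follows from Lemma \ref{lem:interp} and \eqref{eq:Lambda} that
\begin{equation}\label{eq:DA}
\|\Db A\|_p\lesssim\frac m\tau+\lambda^{2\gamma}m+(m\lambda)^2\lesssim\frac m\theta.
\end{equation}
The last step uses $\theta\leq\tau$, \eqref{eq:P3} and \eqref{eq:basic}.

\subsection{Constructing the perturbation}

Let $\Phi$ solve $\Db\Phi=0$ with $\Phi(0,x)=x$, so that $\Phi-x$ is periodic. Then $\Db\nabla\Phi=-\nabla\Phi\nabla\ub$. Differentiating this equation and integrating along the flow of $\ub$ shows that
\[
f_N(t)=\sum_{j\leq N}\lambda^{-j}\|\nabla^j(\nabla\Phi(t)-\Id)\|_\infty\qquad\text{satisfies}\qquad f_N(t)\lesssim_N\tau^{-1}\int_0^t(1+f_N).
\]
By Gronwall's inequality, $\nabla\Phi-\Id=O_\lambda(\theta/\tau)$, and $\theta/\tau\ll1$. Hence $F=(\nabla\Phi)^{-1}$ exists and satisfies $F=O_\lambda(1)$ and $\Db F=\nabla\ub\,F$. Since $\mu\geq\lambda$ is an integer, $h(\mu\Phi)$ is periodic and $h(\mu\Phi)=O_\mu(1)$ for each fixed $h\in C^\infty(\T)$.

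Let $\Gamma_k$, $\psi_k$ and $\Omega_k$ be as in Lemma \ref{lem:mikado}. The symmetric matrix
\[
S=\nabla\Phi\,(\Id-A/m)\,\nabla\Phi^T
\]
satisfies $S-\Id=O_\lambda(\theta/\tau+\lambda^{-\eta})$. For large $\lambda_0$ we thus have $\Gamma_k(S)\geq\frac1{4d}$, and we may define
\[
a_k=\delta^{1/2}g(t/\theta)\,\Gamma_k(S)^{1/2}.
\]
By the chain rule and \eqref{eq:DA},
\begin{equation}\label{eq:ak}
a_k=O_\lambda(\delta^{1/2}),\qquad\|\Db a_k\|_p\lesssim\delta^{1/2}/\theta.
\end{equation}
The amplitudes are chosen so that
\begin{equation}\label{eq:cancel}
\sum_ka_k^2\,Fk\otimes Fk=\delta\,g(t/\theta)^2\,FSF^T=\chi'\,(m\,\Id-A).
\end{equation}

The perturbation is
\[
w=\Div\Omega,\qquad\Omega=\frac1\mu\sum_ka_k\,F\,\Omega_k(\mu\Phi)\,F^T.
\]
It has zero mean, and it is divergence-free because $\Omega$ is antisymmetric. It vanishes at $t=0$ and for $t\geq\theta/2$, since $g(t/\theta)$ does. From \eqref{eq:ak}, $\Db\Phi=0$ and $\Db F=\nabla\ub\,F$, we obtain
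\begin{equation}\label{eq:Omega}
\Omega=O_\mu(\delta^{1/2}/\mu),\qquad\|\Db\Omega\|_p\lesssim\frac{\delta^{1/2}}{\theta\mu}=r.
\end{equation}
In particular $w=O_\mu(\delta^{1/2})$, as required.

Let $w^{(o)}$ be the part of $\Div\Omega$ in which the derivative falls on $\Omega_k(\mu\Phi)$. Since $\nabla\Phi\,F=\Id$ and $\Div\Omega_k=\psi_kk$,
\begin{equation}\label{eq:wo}
w^{(o)}=\sum_ka_k\,\psi_k(\mu\Phi)\,Fk,\qquad\|w-w^{(o)}\|_\infty\lesssim\delta^{1/2}\lambda/\mu.
\end{equation}

\subsection{Error estimates}

By \eqref{eq:splice}, $\E(\ub+w)=\PP(E_{\mathrm{lin}}+E_{\mathrm{quad}}+E_{\mathrm{osc}})$, where
\begin{align*}
E_{\mathrm{lin}}&=\Db w+w\cdot\nabla\ub+\nu\Lambda w,\\
E_{\mathrm{quad}}&=\Div\big(w\otimes w-w^{(o)}\otimes w^{(o)}-\chi(1-\chi)\,y\otimes y\big),\\
E_{\mathrm{osc}}&=\Div\big(w^{(o)}\otimes w^{(o)}+\chi'A\big).
\end{align*}
By \eqref{eq:CZ}, it suffices to bound each of these by a constant times $r$ in $\|\cdot\|_*$. We will use the inequality $\delta\lambda/\mu\leq r$, which is \eqref{eq:basic}.

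\subsubsection{Linear error}
The identities \eqref{eq:idA} and \eqref{eq:idB} give
\[
E_{\mathrm{lin}}=\Div\big(\Db\Omega-\Omega\nabla\ub^T+\nabla\ub\,\Omega+\nu\Lambda\Omega\big).
\]
By \eqref{eq:Omega}, \eqref{eq:Lambda} and \eqref{eq:P3},
\[
\|E_{\mathrm{lin}}\|_*\lesssim r+(\tau^{-1}+\mu^{2\gamma})\,\delta^{1/2}/\mu\lesssim r.
\]

\subsubsection{Quadratic error}
By \eqref{eq:wo}, \eqref{eq:splice} and \eqref{eq:P3},
\[
\|E_{\mathrm{quad}}\|_*\lesssim\delta\lambda/\mu+(m\lambda)^2\lesssim r.
\]

\subsubsection{Oscillation error}
The $\psi_k$ have disjoint supports, so \eqref{eq:cancel} gives
\[
w^{(o)}\otimes w^{(o)}+\chi'A=\chi'm\,\Id+\sum_k(\psi_k^2-1)(\mu\Phi)\,a_k^2\,Fk\otimes Fk.
\]
The first term is constant in space. Moreover, $Fk\cdot\nabla[\psi_k(\mu\Phi)]=\mu\,(k\cdot\nabla\psi_k)(\mu\Phi)=0$. Hence
\[
E_{\mathrm{osc}}=\sum_k(\psi_k^2-1)(\mu\Phi)\,\Div\big(a_k^2\,Fk\otimes Fk\big).
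\]
Each summand has the form $h(\mu\Phi)f$, where $h$ is a fixed smooth function with zero mean and $f=O_\lambda(M)$ with $M=\delta\lambda$. We claim that any such product satisfies
\begin{equation}\label{eq:osc}
\|h(\mu\Phi)f\|_*\lesssim M/\mu.
\end{equation}
Indeed, let $h_l=\partial_l\Delta^{-1}h$. Then $h(\mu\Phi)=\mu^{-1}F_{jl}\,\partial_j[h_l(\mu\Phi)]$, and so
\[
h(\mu\Phi)f=\mu^{-1}\partial_j\big[h_l(\mu\Phi)F_{jl}f\big]-h_l(\mu\Phi)\,\mu^{-1}\partial_j(F_{jl}f).
\]
The first term obeys \eqref{eq:osc} by \eqref{eq:CZ}. The second is a sum of products of the original form, with $M$ replaced by $M\lambda/\mu$. After $N$ repetitions, the remainder is bounded in $L^\infty$ by a constant times $M(\lambda/\mu)^N$. Since $\lambda\ll\mu\leq\lambda^b$, this is $\lesssim M/\mu$ for some $N$ independent of $q$ and $\lambda_0$, which proves \eqref{eq:osc}.

Thus $\|E_{\mathrm{osc}}\|_*\lesssim\delta\lambda/\mu\leq r$, and Proposition \ref{prop:pert} is proved. \qed

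\appendix

\section{Geometric preliminaries}

Let $u$ be a divergence-free vector field and $Z$ a matrix field. Then
\begin{align}
u\cdot\nabla\Div Z&=\Div\big(u\cdot\nabla Z-Z\nabla u^T\big),\label{eq:idA}\\
(\Div Z)\cdot\nabla u&=\Div(\nabla u\,Z)\qquad\text{if }Z^T=-Z.\label{eq:idB}
\end{align}
The first identity follows from $\partial_ju_l\,\partial_lZ_{ij}=\partial_l(Z_{ij}\partial_ju_l)$, and the second from $Z_{lj}\,\partial_j\partial_lu_i=0$.

The next lemma combines a decomposition going back to Nash \cite{Nash} with the Mikado flows of \cite{DaS}. The index $k$ runs over the vectors $e_i$ and $e_i\pm e_j$, $i<j$.

\begin{lem}\label{lem:mikado}
Let $d\geq3$. There are linear functionals $\Gamma_k$ on symmetric matrices, smooth functions $\psi_k$ on $\T$ with disjoint supports, and smooth antisymmetric matrix fields $\Omega_k$ on $\T$, such that
\[
S=\sum_k\Gamma_k(S)\,k\otimes k\quad\text{for all symmetric }S,\qquad\Gamma_k(\Id)\geq\frac1{2d},
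\]
and
\[
k\cdot\nabla\psi_k=0,\qquad\int_{\T}\psi_k^2=1,\qquad\Div\Omega_k=\psi_kk.
\]
\end{lem}

\begin{proof}
Take
\[
\Gamma_{e_i\pm e_j}(S)=\frac{\tr S}{2d^2}\pm\frac{S_{ij}}2,\qquad\Gamma_{e_i}(S)=S_{ii}-\frac{d-1}{d^2}\tr S.
\]
For $k\neq k'$, the closed lines $x_k+\mathbb{R}k$ and $x_{k'}+\mathbb{R}k'$ in $\T$ meet only if $x_k-x_{k'}\in\mathbb{R}k+\mathbb{R}k'+\mathbb{Z}^d$. This is a null set because $d\geq3$, so we may choose the points $x_k$ to make the lines pairwise disjoint. Let $\psi_k$ be a smooth function of the distance to the $k$th line, supported in a thin tube around it, with $\int\psi_k=0$ and $\int\psi_k^2=1$. Then $\psi_kk$ is divergence-free with zero mean, and \eqref{eq:pot} provides $\Omega_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCV} T. Buckmaster, M. Colombo and V. Vicol, \emph{Wild solutions of the Navier-Stokes equations whose singular sets in time have Hausdorff dimension strictly less than $1$}, J. Eur. Math. Soc. 24 (2022); arXiv:1809.00600.

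\bibitem{BDSV} T. Buckmaster, C. De Lellis, L. Sz\'ekelyhidi Jr. and V. Vicol, \emph{Onsager's conjecture for admissible weak solutions}, Comm. Pure Appl. Math. 72 (2019), 229--274.

\bibitem{BHP} A. Bulut, M. K. Huynh and S. Palasek, \emph{Epochs of regularity for wild H\"older-continuous solutions of the hypodissipative Navier-Stokes system}, arXiv:2201.05600.

\bibitem{CL} A. Cheskidov and X. Luo, \emph{Sharp nonuniqueness for the Navier-Stokes equations}, Invent. Math. 229 (2022), 987--1054.

\bibitem{CDD} M. Colombo, C. De Lellis and L. De Rosa, \emph{Ill-posedness of Leray solutions for the hypodissipative Navier-Stokes equations}, Comm. Math. Phys. 362 (2018), 659--688.

\bibitem{CC} A. C\'ordoba and D. C\'ordoba, \emph{A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys. 249 (2004), 511--528.

\bibitem{DaS} S. Daneri and L. Sz\'ekelyhidi Jr., \emph{Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 224 (2017), 471--514.

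\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{Dissipative continuous Euler flows}, Invent. Math. 193 (2013), 377--407.

\bibitem{DR} L. De Rosa, \emph{Infinitely many Leray-Hopf solutions for the fractional Navier-Stokes equations}, Comm. Partial Differential Equations 44 (2019), 335--365.

\bibitem{DH} L. De Rosa and S. Haffter, \emph{Dimension of the singular set of wild H\"older solutions of the incompressible Euler equations}, Nonlinearity 35 (2022); arXiv:2102.06085.

\bibitem{GR} V. Giri and R.-O. Radu, \emph{The Onsager conjecture in 2D: a Newton-Nash iteration}, Invent. Math. 238 (2024); arXiv:2305.18105.

\bibitem{Isett} P. Isett, \emph{A proof of Onsager's conjecture}, Ann. of Math. 188 (2018), 871--963.

\bibitem{MB} A. Majda and A. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{Nash} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

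\bibitem{Tao} T. Tao, \emph{255B, Notes 2: Onsager's conjecture}, lecture notes, 2019, terrytao.wordpress.com.

\bibitem{Taylor} M. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
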